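\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\pr}{pr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\F}{\mathcal{F}}
\title[Unique limits of special Lagrangian and associative currents]{Uniqueness of Asymptotic Limits for Singular Special Lagrangian and Associative Currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
Let $Y$ be a compact Riemannian manifold, and $M$ a calibrated submanifold of $(0,\infty)\times Y$ which becomes nearly tangent to the first factor at infinity.
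The translates of $M$ subconverge to cylinders $\R\times S$, where the cycle $S$ may have singularities and multiplicities.
Can $S$ depend on the subsequence? Likewise, can the cross-section of $M$ drift along a long finite neck?
These are the cylindrical counterparts of the uniqueness problem for tangent cones.
They have to be answered before one can say that the calibrated submanifolds of a glued manifold come from pieces which match.

On conical necks, Imagi~\cite{Imagi} excluded drift when the cross-section is smooth and of multiplicity one, and deduced a uniqueness theorem for gluing Lawlor necks.
His proof adapts Simon's~\cite{Simon}.
In a compactness problem, however, one cannot choose the cross-section.
The conical results of Sz\'ekelyhidi~\cite{Sz}, Collins--Li~\cite{CL} and Li~\cite{Li} admit singular cross-sections, but only of multiplicity one and with prescribed singularities.
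In the cylindrical gluing and uniqueness theorems of Talbot~\cite{Talbot}, Bera~\cite{Bera} and Bera--Esfahani--Li~\cite{BEL}, convergence to a smooth cylinder is a hypothesis.

This paper settles the cylindrical problem for special Lagrangian currents of every dimension $m\geq3$, \emph{with no assumption on singularities or multiplicities}.
It does the same for associative currents in the neck of a twisted connected sum which have zero intersection number with the K3 surface.
The main results, stated precisely in Section~\ref{main}, are as follows.
\begin{itemize}
\item An end of finite energy has a unique asymptotic cross-section, which it approaches at the rate $t^{-1/(m-2)}$ or faster (Theorem~\ref{ends}).
\item Let $Z$ be a compact Calabi--Yau manifold. Every special Lagrangian current of linear volume growth in $\mathbb{C}\times Z$ is asymptotic to a unique finite union of half-cylinders. So is every associative current of linear volume growth in $\R^3\times\mathrm{K3}$ (Theorem~\ref{linear}). These are the ambient spaces of the vertex models of Donaldson and Scaduto~\cite{DS}.
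\item When a neck is stretched, the calibrated cycles in a fixed homology class subconverge to finitely many pieces whose cross-sections match (Theorem~\ref{stretch}).
\end{itemize}

All three follow from one estimate, Theorem~\ref{neck}, which is stated in Section~\ref{statement}.
Sections~\ref{first} and~\ref{second} contain two lemmas, and Section~\ref{proof} combines them to prove the estimate.

As in Simon's work, the estimate comes from an inequality of \L{}ojasiewicz type, and Lemma~\ref{sum} is a discrete form of his way of using one.
The difference lies in the origin of the inequality.
Lemma~\ref{action} derives it from the isoperimetric inequality and the discreteness of periods, without graphs, linearization or analyticity.
The functional in that lemma is modelled on the local symplectic action of short loops~\cite[Section~4.4]{MS}, and our energy plays the part of Hofer's~\cite{Hofer}, as in~\cite{Imagi}.
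For pseudo-holomorphic curves with degenerate orbits uniqueness is false, by Siefring~\cite{Siefring}.
It is also false for general calibrations; see Remark~\ref{false}.

\section{Statement of Theorem~\ref{neck}}
\label{statement}
We use integral currents and slicing as in Federer~\cite[Sections~4.1--4.4]{Federer}, and write $\M$ for mass and $\F$ for the flat norm.
Let $\phi$ be a calibration of degree $m$ for a metric $g$.
A \emph{$\phi$-current} is a locally integral $m$-current without boundary on whose oriented tangent planes $\phi$ is almost everywhere the volume form.
It is locally mass minimizing~\cite{HL}.

We shall use the following standard compactness property.
Suppose $(g_i,\phi_i)\to(g,\phi)$ locally uniformly, and $M_i$ are $\phi_i$-currents of locally bounded mass.
Then a subsequence converges to a $\phi$-current.
Since mass is the integral of the calibration, the convergence holds also as varifolds.
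By the lower density bound for minimizers, the supports converge locally in Hausdorff distance.
Convergence of calibrated currents will always mean all three of these.

Fix integers $m\geq3$, $k\geq1$ and a closed Riemannian manifold $Z$.
Let $F$ be $\R^k$ or a product of $k$ circles, and set $Y=F\times Z$.
Let $g_0$ be the product metric on $\R\times Y$.
Write $x=(x_0,\dots,x_k)=(t,y)$ for the coordinates on $\R\times F$.
We call a calibration $\phi_0$ for $g_0$ \emph{fibred} if
\begin{equation}
\label{fibred}
\phi_0=\sum_{j=0}^k dx_j\wedge\chi_j+\tau .
\end{equation}
Here the $\chi_j$ are closed $(m-1)$-forms on $Z$, and $\tau$ is a constant multiple of $dx_0\wedge\dots\wedge dx_k$ if $k=m-1$, and zero otherwise.
There are two main examples.
\begin{itemize}
\item[(SL)] $Z$ is Calabi--Yau of complex dimension $m-1$, with holomorphic volume form $\Omega$, and $k=1$. The special Lagrangian calibration is
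\[\re\bigl((dx_0+i\,dx_1)\wedge\Omega\bigr)=dx_0\wedge\re\Omega-dx_1\wedge\im\Omega .\]
\item[(A)] $Z$ is a K3 surface with hyperk\"ahler forms $\omega_0,\omega_1,\omega_2$, and $k=2$, $m=3$. The associative calibration is
$dx_0\wedge dx_1\wedge dx_2-\sum_j dx_j\wedge\omega_j$.
\end{itemize}
From now on a fibred calibration $\phi_0$ is fixed.

Set $A(a,b)=(a,b)\times Y$.
A metric $g$ and a calibration $\phi$ for it on $A(a,b)$ are said to have \emph{error at most $\rho$} if
$|g-g_0|+|\phi-\phi_0|\leq\rho(t)$.
For a $\phi$-current $M$, let $\mu$, $\xi$, $\nabla$ and $\perp$ denote its mass measure, unit tangent $m$-vector, tangential gradient and normal projection, all taken with respect to $g_0$. Set
\[u^2=\sum_{j=1}^k|\nabla x_j|^2,\qquad v=|\partial_t^\perp|,\qquad e_n=\int_{A(n,n+1)}u^2\,d\mu .\]
We call $\int u^2d\mu$ the \emph{energy} of $M$.

\begin{proposition}
Suppose the error is at most $\rho\leq1/2$. Then, $\mu$-almost everywhere,
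\begin{align}
\label{cousin}
(dx_i\wedge\chi_j)(\xi)+\delta_{ij}\tau(\xi)&=\langle\nabla x_i,\nabla x_j\rangle+O(\rho)\qquad(0\leq i,j\leq k),\\
\label{trace}
u^2&=v^2+k\,\tau(\xi)+O(\rho),\\
\label{vu}
v^2&\leq C(u^2+\rho).
\end{align}
\end{proposition}
\begin{proof}
On a calibrated plane $\phi$ attains its maximum, so $V\lrcorner\phi$ vanishes on that plane whenever $V$ is $g$-normal to it.
Hence, for every covector $\alpha$ and vector $V$, the form $\alpha\wedge(V\lrcorner\phi)$ restricts to $\alpha(V^\top)$ times the $g$-volume form, where $V^\top$ is the $g$-orthogonal projection of $V$.
Take $\alpha=dx_i$ and $V=\partial/\partial x_j$, and replace $(g,\phi)$ by $(g_0,\phi_0)$. This gives \eqref{cousin}.

Taking the trace, and using $\phi_0(\xi)=1+O(\rho)$ and $v^2=1-|\nabla t|^2$, we get \eqref{trace}.
Finally $|\tau(\xi)|\leq Cu^{m-1}\leq Cu^2$, which gives \eqref{vu}.
\end{proof}
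In example (SL), therefore, the energy density is $|\partial_t^\perp|^2$ up to the error.

Suppose now that $F$ is a torus.
For almost every $t$, the slice of $M$ at height $t$ is an integral $(m-1)$-cycle $S_t$ in $Y$.
Statements about slices always refer to almost every $t$.
The projection $\pr:\R\times Y\to Y$ has Jacobian $v$ on $M$, and
$S_b-S_a=\partial\pr_\#(M\llcorner A(a,b))$. Hence
\begin{equation}
\label{flat}
\F(S_b-S_a)\leq\int_{A(a,b)}v\,d\mu ,
\end{equation}
and the number $a_M=S_t(\chi_0)$ is independent of $t$.

If $\tau\neq0$, the constancy theorem shows that $x_\#M$ is an integer multiple of $(a,b)\times F$.
We call this integer the \emph{degree} of $M$. If $\tau=0$ we define the degree to be zero.

\begin{proposition}
Suppose $M$ has degree zero, and the error on $A(n,n+1)$ is at most a constant $\rho\leq1/2$. Then
\begin{equation}
\label{mass}
a_M+e_n=(1+O(\rho))\,\mu(A(n,n+1)).
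\end{equation}
\end{proposition}
\begin{proof}
Integrate $\phi_0(\xi)=1+O(\rho)$.
The term $dt\wedge\chi_0$ contributes $a_M$, and $\tau$ contributes zero.
The remaining terms are given by \eqref{cousin}.
\end{proof}

The estimate behind the main results is the following.
It is important that the constants do not depend on the length $L$.

\begin{theorem}
\label{neck}
Let $F$ be a torus, and let $\Lambda,\delta>0$.
There are $\epsilon_0,C>0$, depending only on $Y$, $\phi_0$, $\Lambda$, $\delta$, with the following property.

Let $L$ be a positive integer and $0<\epsilon\leq\epsilon_0$. Let $(g,\phi)$ on $A(0,L)$ have error at most
\[\rho(t)=\epsilon\bigl(e^{-\delta t}+e^{-\delta(L-t)}\bigr).\]
Let $M$ be a $\phi$-current in $A(0,L)$ with
\[\mu(A(n,n+1))\leq\Lambda,\qquad e_n\leq\epsilon\qquad(n=0,\dots,L-1).\]
Then, for every integer $R$ with $1\leq R<L/2$,
\begin{equation}
\label{length}
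\int_{A(R,L-R)}(u+v)\,d\mu\leq C\min\bigl\{\epsilon^{1/(2m-2)},\,R^{-1/(m-2)}\bigr\}.
\end{equation}
In particular, the right-hand side bounds $\F(S_b-S_a)$ for $a,b\in(R,L-R)$.
\end{theorem}

Here and below, the mass and energy of a unit slab are understood to include whatever lies on its boundary inside the domain of $M$; in \eqref{mass} this convention changes nothing in the proof.

When $F=\R^k$ it is enough to impose the hypotheses at the two ends, as in Imagi's theorem~\cite{Imagi}.

\begin{corollary}
\label{twoends}
Let $F=\R^k$ and $K,\Lambda>0$. There are $\epsilon_0,C>0$ with the following property.
Let $M$ be a $\phi_0$-current in $A(0,L)$ supported in $\{|y|\leq K\}$.
Suppose that on each of $A(0,1)$ and $A(L-1,L)$ it has mass at most $\Lambda$ and energy at most $\epsilon\leq\epsilon_0$.
Then $\F(S_b-S_a)\leq C\epsilon^{1/(4m-4)}$ for $a,b\in(1,L-1)$.
\end{corollary}

\section{First Lemma for Theorem~\ref{neck}: Lemma~\ref{action}}
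\label{first}
In this section $Y$ is any closed Riemannian manifold, $\theta:Y\to\R/\ell\Z$ is a smooth map, and $\eta$ is a closed $p$-form on $Y$ with $p\geq2$.

\begin{proposition}
\label{periods}
For each $\Lambda$, the numbers $\Gamma(\eta)$, where $\Gamma$ is an integral $p$-cycle with $\M(\Gamma)\leq\Lambda$, form a finite set.
\end{proposition}
\begin{proof}
The classes of these cycles lie in a bounded subset of $H_p(Y;\R)$, and also in the lattice of integral classes.
\end{proof}

For an integral current $T$ in $Y$, write $T[s]=\langle T,\theta,s\rangle$ for its slice.
For almost all $s_0<s<s_0+\ell$, with $U=\theta^{-1}((s_0,s))$, we have
\begin{equation}
\label{slicing}
T[s]-T[s_0]=\partial(T\llcorner U)-(\partial T)\llcorner U,\qquad \partial(T[s])=-(\partial T)[s].
\end{equation}
Moreover $T(d\theta\wedge\eta)=\int_0^\ell T[s](\eta)\,ds$ if $T$ has dimension $p+1$.
For an integral $p$-cycle $S$ with unit tangent $p$-vector $\vec S$, set
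\[w(S)=\int\bigl(|\nabla^S\theta|+|\eta(\vec S)|\bigr)\,d\|S\| .\]

The lemma below constructs a primitive $h$ of $d\theta\wedge\eta$ on the cycles for which $w$ is small.
One should think of $w$ as the size of the gradient of $h$.
Thus (i) is a \L{}ojasiewicz inequality, whose exponent depends only on the dimension.

\begin{lemma}
\label{action}
For each $\Lambda>0$ there are $\epsilon_1,C>0$ and a real function $h$, defined on the integral $p$-cycles $S$ with $\M(S)\leq\Lambda$ and $w(S)\leq\epsilon_1$, such that:
\begin{itemize}
\item[(i)] $|h(S)|\leq C\,w(S)^{1+1/p}$;
\item[(ii)] if $S,S'$ are two such cycles, and $N$ is an integral current with $\partial N=S'-S$ and $\int_0^\ell\M(N[s])\,ds\leq\epsilon_1$, then
\[N(d\theta\wedge\eta)=h(S')-h(S).\]
\end{itemize}
\end{lemma}
\begin{proof}
By Proposition~\ref{periods} there is $\kappa>0$ such that an integral $p$-cycle $\Gamma$ with $\M(\Gamma)\leq2\Lambda+2$ and $|\Gamma(\eta)|<\kappa$ has $\Gamma(\eta)=0$.
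Call an integral $p$-current $W$ \emph{admissible} if
\[\M(W)\leq\Lambda+1,\qquad|W(\eta)|<\kappa/2 .\]
Two admissible currents with the same boundary take the same value on $\eta$.

By the isoperimetric inequality of Federer and Fleming~\cite[4.4.2]{Federer}, there are $a_0,C_0>0$ such that every integral $(p-1)$-cycle $\Gamma$ in $Y$ with $\M(\Gamma)\leq a_0$ bounds an integral current $W$ with
\begin{equation}
\label{iso}
\M(W)\leq C_0\,\M(\Gamma)^{p/(p-1)} .
\end{equation}
We call $W$ a \emph{small filling} of $\Gamma$, and decrease $a_0$ so that small fillings are admissible.
In what follows $\epsilon_1$ is taken sufficiently small.

Let $S$ be as in the statement, and put $w=w(S)$. The coarea formula gives
\begin{equation}
\label{coarea}
\int_0^\ell\M(S[s])\,ds\leq w .
\end{equation}
Choose $s_0$ with $\M(S[s_0])\leq w/\ell$, and a small filling $W_0$ of $S[s_0]$.
For almost every $s\in(s_0,s_0+\ell)$, the current
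\begin{equation}
\label{Ws}
W_s=W_0+S\llcorner\theta^{-1}((s_0,s))
\end{equation}
has boundary $S[s]$ by \eqref{slicing}.
It has mass at most $\Lambda+1$, and $|W_s(\eta)|\leq Cw^{p/(p-1)}+w\leq Cw$.
So it is admissible.
We may therefore define $f_S(s)$ to be the common value on $\eta$ of the admissible currents with boundary $S[s]$, and set
\[h(S)=-\int_0^\ell f_S(s)\,ds .\]
This does not depend on any choices.

We have two bounds:
\begin{equation}
\label{twobounds}
|f_S(s)|\leq Cw,\qquad|f_S(s)|\leq C\,\M(S[s])^{p/(p-1)} .
\end{equation}
The first was just proved.
The second follows from \eqref{iso} if $\M(S[s])\leq a_0$, and from $|f_S|<\kappa/2$ otherwise.
Raise them to the powers $1/p$ and $(p-1)/p$ and multiply. This gives
\[|f_S(s)|\leq Cw^{1/p}\,\M(S[s]),\]
and (i) follows from \eqref{coarea}.

For (ii), choose $s_0$ with
\[\M(S[s_0])+\M(S'[s_0])+\M(N[s_0])\leq3\epsilon_1/\ell .\]
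Let $W_0'$ be a small filling of $S'[s_0]$.
By \eqref{slicing}, $N[s_0]+W_0'$ has boundary $S[s_0]$, and it is admissible because its mass is small. Hence
\begin{equation}
\label{level}
N[s](\eta)=f_S(s)-f_{S'}(s)
\end{equation}
holds at $s=s_0$.
For this $s_0$ too, the currents \eqref{Ws} are admissible, both for $S$ and for $S'$.
Since $\eta$ is closed, \eqref{slicing} now gives
\begin{align*}
N[s](\eta)-N[s_0](\eta)&=(S\llcorner U)(\eta)-(S'\llcorner U)(\eta)\\
&=\bigl(f_S(s)-f_S(s_0)\bigr)-\bigl(f_{S'}(s)-f_{S'}(s_0)\bigr).
\end{align*}
So \eqref{level} holds for almost every $s$. Integrating it proves (ii).
\end{proof}

\section{Second Lemma for Theorem~\ref{neck}: Lemma~\ref{sum}}
\label{second}
Set $q=m/(2m-2)$, so that $1/2<q<1$.

\begin{lemma}
\label{sum}
Let $K\geq1$ and $0<\epsilon\leq1/2$. Let $H_0<H_1<\dots<H_J$ be real numbers whose differences $d_n=H_{n+1}-H_n$ are at most $\epsilon$. Suppose
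\[|H_n|\leq K(d_{n-1}+d_n)^q\qquad(0<n<J).\]
Then, for every integer $r\geq0$ with $J-2r\geq2$,
\[\sum_{r\leq n<J-r}\sqrt{d_n}\leq C(m,K)\min\bigl\{\epsilon^{1/(2m-2)},\,(r+1)^{-1/(m-2)}\bigr\}.\]
\end{lemma}
\begin{proof}
For $0<n<J$, the interval $I_n=[H_{n-1},H_{n+1}]$ has length $D_n=d_{n-1}+d_n\leq1$. Therefore
\begin{equation}
\label{onI}
|z|\leq|H_n|+D_n\leq2KD_n^q\qquad(z\in I_n).
\end{equation}
Since $q(1-1/m)=1/2$, this implies $\sqrt{D_n}\leq C\int_{I_n}|z|^{1/m-1}dz$.
Almost every point lies in at most two of the $I_n$. Summing over $r<n<J-r$, we get
\begin{equation}
\label{telescope}
\sum_{r\leq n<J-r}\sqrt{d_n}\leq C\int_{H_r}^{H_{J-r}}|z|^{1/m-1}dz
\leq C\bigl((-H_r)_+^{1/m}+(H_{J-r})_+^{1/m}\bigr).
\end{equation}
By \eqref{onI} every $|H_n|$ is at most $C\epsilon^q$.
This gives the first bound, and the second for $r\leq1$.

Suppose $r\geq2$ and $H_r<0$. By \eqref{onI}, $\int_{I_n}|z|^{-1/q}dz\geq(2K)^{-1/q}$.
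Summing over $0<n<r$ gives
\[r-1\leq C\int_{-\infty}^{H_r}|z|^{-1/q}dz\leq C|H_r|^{-(m-2)/m}.\]
Hence $(-H_r)_+^{1/m}\leq C(r+1)^{-1/(m-2)}$.
The same argument from the other end bounds $(H_{J-r})_+^{1/m}$.
With \eqref{telescope}, this gives the second bound.
\end{proof}

\section{Proof of Theorem~\ref{neck}}
\label{proof}
Let $M$ be as in Theorem~\ref{neck}. Constants depend only on $Y$, $\phi_0$, $\Lambda$, $\delta$, and $\epsilon_0$ is taken sufficiently small.

The degree of $M$ is an integer of absolute value at most $Ce_0$, because $|\tau(\xi)|\leq Cu^2$.
So it is zero, and $\tau(\xi)$ integrates to zero over every $A(a,b)$.

For $j=1,\dots,k$, let $w^j$ and $h^j$ be the functions of Section~\ref{first} for
\[p=m-1,\qquad\theta=x_j,\qquad\eta=\chi_j,\]
with mass bound $3\Lambda$. Set $w=\sum_jw^j$ and $h=\sum_jh^j$.
By \eqref{cousin} with $i=0$, we have $|(dt\wedge\chi_j)(\xi)|\leq u+C\rho$ for $j\geq1$.
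So the coarea formula gives
\[\int_n^{n+1}w(S_t)\,dt\leq C\int_{A(n,n+1)}(u+\rho)\,d\mu\leq C\bigl(\sqrt{e_n}+\rho(n)\bigr),\]
and also $\int_n^{n+1}\M(S_t)\,dt\leq\Lambda$.
Hence for $n=0,\dots,L-1$ we can choose $t_n\in(n,n+1)$ with
\begin{equation}
\label{goodslice}
\M(S_{t_n})\leq3\Lambda,\qquad w(S_{t_n})\leq C\bigl(\sqrt{e_n}+\rho(n)\bigr).
\end{equation}
In particular $h_n=h(S_{t_n})$ is defined. For $n\leq L-2$, set
\[N_n=\pr_\#\bigl(M\llcorner A(t_n,t_{n+1})\bigr),\qquad d_n=\rho(n)+\int_{A(t_n,t_{n+1})}u^2\,d\mu .\]
Then $0<d_n\leq4\epsilon$ and $\partial N_n=S_{t_{n+1}}-S_{t_n}$.

Slicing by $x_j$ commutes with $\pr_\#$, and $\pr_\#$ does not increase mass. So
\[\int\M\bigl(\langle N_n,x_j,s\rangle\bigr)\,ds\leq\int_{A(t_n,t_{n+1})}u\,d\mu\leq C\sqrt\epsilon .\]
Thus Lemma~\ref{action}(ii) applies. Together with \eqref{cousin} for $i=j\geq1$, it gives
\begin{equation}
\label{increment}
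h_{n+1}-h_n=\int_{A(t_n,t_{n+1})}\sum_{j=1}^k(dx_j\wedge\chi_j)(\xi)\,d\mu=d_n+O(\rho(n)).
\end{equation}
For $0<n<L-1$ we have $e_n+\rho(n)\leq d_{n-1}+d_n$.
Since $1+1/p=2q$, Lemma~\ref{action}(i) and \eqref{goodslice} give
\begin{equation}
\label{loj}
|h_n|\leq C(d_{n-1}+d_n)^q .
\end{equation}

We remove the error in \eqref{increment} by summing from the middle of the neck.
Let $n_*=\lfloor L/2\rfloor$, and define $H_0,\dots,H_{L-1}$ by $H_{n_*}=h_{n_*}$ and $H_{n+1}-H_n=d_n$.
The sum of $\rho(i)$ over the integers $i$ between $n$ and $n_*$ is at most $C\rho(n)$, by comparison with a geometric series.
Therefore $|H_n-h_n|\leq C\rho(n)$, and \eqref{loj} holds with $H_n$ in place of $h_n$.

Apply Lemma~\ref{sum} with $J=L-1$, $r=R-1$, and $4\epsilon$ in place of $\epsilon$.
We have $t_r<R$ and $t_{J-r}>L-R$.
By \eqref{vu} and the Cauchy--Schwarz inequality,
\[\int_{A(R,L-R)}(u+v)\,d\mu\leq C\sum_{r\leq n<J-r}\sqrt{d_n}.\]
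This proves \eqref{length}. The last assertion follows from \eqref{flat}. \qed

\begin{proof}[Proof of Corollary~\ref{twoends}]
Let $\zeta(t)\geq0$ have compact support in $(0,L)$, with $\zeta=1$ on $[1,L-1]$ and $|\zeta'|\leq2$.
Stationarity of $M$ under the vector field $\zeta(t)\,y$ gives
\[\int\zeta u^2\,d\mu\leq K\int|\zeta'|\,u\,d\mu\leq4K\sqrt{\Lambda\epsilon}.\]
So $e_n\leq C\sqrt\epsilon$ for every $n$.
Embed $\{|y|\leq K\}$ in a large torus. There $M$ has degree zero, so \eqref{mass} with $\rho=0$ gives $\mu(A(n,n+1))\leq\Lambda+e_n$.
Now apply Theorem~\ref{neck}.
\end{proof}

\section{The Main Results}
\label{main}
Let $F$ be a torus. We say that a $\phi$-current in $A(0,\infty)$ has \emph{finite energy} if $\sum_{n\geq1}e_n<\infty$ and the masses $\mu(A(n,n+1))$, $n\geq1$, are bounded.
Note that $\chi_0$ is a calibration on $Z$.

\begin{theorem}
\label{ends}
Let $F$ be a torus, and let $(g,\phi)$ on $A(0,\infty)$ have error $O(e^{-\delta t})$ for some $\delta>0$.
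Let $M$ be a $\phi$-current of finite energy. Then there is an integral cycle $S$ in $Y$ such that
\[\F(S_t-S)=O(t^{-1/(m-2)}),\]
and the translates $M-s\partial_t$ converge to $\R\times S$ as $s\to\infty$.
Moreover $S$ is a finite sum $\sum_i\{y_i\}\times\Sigma_i$, where $y_i\in F$ and the $\Sigma_i$ are $\chi_0$-currents in $Z$.
\end{theorem}
\begin{proof}
For a large integer $n_0$, Theorem~\ref{neck} applies on $A(n_0,n_0+L)$ with $\epsilon=\epsilon_0$, for every $L$.
Letting $L\to\infty$ gives
\begin{equation}
\label{tail}
\int_{A(R,\infty)}(u+v)\,d\mu=O(R^{-1/(m-2)}).
\end{equation}
By \eqref{flat}, $S_t$ converges in the flat norm at the stated rate.
The limit $S$ is an integral cycle, because $\M(S_t)$ is bounded along a sequence $t\to\infty$.

Write a test form on $\R\times Y$ as $dt\wedge\alpha_t+\beta_t$, where $\alpha_t,\beta_t$ are forms on $Y$.
The value of $M-s\partial_t$ on the first term is $\int S_{t+s}(\alpha_t)\,dt$, which tends to $\int S(\alpha_t)\,dt$.
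Its value on the second tends to zero by \eqref{tail}, since $|\beta_t(\xi)|\leq|\beta_t|\,v$.
So the translates converge to $\R\times S$, which is a $\phi_0$-current.

By varifold convergence, $u=0$ on $\R\times S$.
Hence $\chi_0(\vec S)=1$, and almost all slices of $S$ by $x_1,\dots,x_k$ vanish.
So for almost every box $Q\subset F$, the current $S\llcorner(Q\times Z)$ is a cycle whose mass is a period of $\chi_0$.
By Proposition~\ref{periods}, the non-zero masses so obtained have a positive lower bound.
Thus $S$ is supported in finitely many fibres $\{y_i\}\times Z$.
\end{proof}

In the next theorem nothing is assumed about energy.

\begin{theorem}
\label{linear}
Let $M\neq0$ be a $\phi_0$-current in $\R^{k+1}\times Z$ with $\mu(\{|x|<R\})\leq\Lambda R$ for all $R\geq1$.
Then there is a finite set $E$ of unit vectors in $\R^{k+1}$ such that:
\begin{itemize}
\item[(i)] $\spt M$ lies within bounded distance of $\bigcup_{e\in E}[0,\infty)e\times Z$;
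\item[(ii)] for each $e\in E$, the translates $M-se$ converge as $s\to\infty$ to a finite sum
$\sum_i(y_i+\R e)\times\Sigma_i$, where the $\Sigma_i$ are calibrated in $Z$ by $(e\lrcorner\phi_0)|_Z$.
\end{itemize}
The cross-sections of each end converge at the rate given in Theorem~\ref{ends}.
\end{theorem}
In example (SL) the $\Sigma_i$ are special Lagrangian cycles with a phase determined by $e$.
In example (A) they are holomorphic curves for a complex structure determined by $e$.
The proof starts by projecting to the base, as Li~\cite{Li2} does for adiabatic limits.

\begin{proof}
\emph{Step 1: monotonicity on the base.}
If $\tau\neq0$ then $x_\#M$ is an integer multiple of $\R^m$, and it is zero by the growth assumption.
So in every case $x_\#(\tau(\xi)\mu)=0$. Define measures on $\R^{k+1}$ by
\[\nu=x_\#\mu,\qquad\sigma_{ij}=x_\#\bigl(\langle\nabla x_i,\nabla x_j\rangle\,\mu\bigr).\]
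By \eqref{trace}, $\sigma=P\nu$, where $P$ is a positive semidefinite matrix of trace one.
Stationarity of $M$ gives $\sum_{i,j}\int\partial_iV_j\,d\sigma_{ij}=0$ for every compactly supported vector field $V$ on $\R^{k+1}$.
Radial vector fields give, as for stationary $1$-varifolds,
\begin{equation}
\label{mono}
\frac{\nu(B_r(b))}r-\frac{\nu(B_s(b))}s=\int_{B_r(b)\setminus B_s(b)}\frac{1-\langle P\mathbf n,\mathbf n\rangle}{|x-b|}\,d\nu,
\qquad\mathbf n=\frac{x-b}{|x-b|}.
\end{equation}
The lower density bound for $M$ gives $\nu(B_1(b))\geq c>0$ for all $b\in\spt\nu$. Therefore
\begin{equation}
\label{lower}
\nu(B_r(b))\geq cr\qquad(b\in\spt\nu,\ r\geq1).
\end{equation}

\emph{Step 2: finitely many directions.}
Let $R_i\to\infty$. Along a subsequence, the measures $R_i^{-1}(x/R_i)_\#\sigma$ converge to some $\sigma_\infty=P_\infty\nu_\infty$, where $\nu_\infty=\operatorname{tr}\sigma_\infty$.
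The limit satisfies \eqref{mono}, and $\nu_\infty(B_r(0))/r$ is constant.
Hence $P_\infty=\mathbf n\otimes\mathbf n$ with $\mathbf n=x/|x|$.
Testing with $V=f\mathbf n$ gives $\int\partial_rf\,d\nu_\infty=0$ for $f$ compactly supported away from $0$.
So $\nu_\infty=dr\otimes\vartheta$ for a measure $\vartheta$ of mass at most $\Lambda$ on the unit sphere.

By \eqref{lower}, the rescaled supports converge locally to $\spt\nu_\infty$, and $\nu_\infty(\overline{B_r(e)})\geq cr$ for all $e\in\spt\vartheta$ and $r>0$.
Letting $r\to0$ gives $\vartheta(\{e\})\geq c/2$. Thus $\spt\vartheta$ is finite.

Let $\mathcal P$ be the set of vectors $(\Gamma(\chi_0),\dots,\Gamma(\chi_k))$, where $\Gamma$ is an integral $(m-1)$-cycle in $Z$ of mass at most $2\Lambda$.
It is finite by Proposition~\ref{periods}.
Given $e\in\spt\vartheta$, set $t'=\langle x,e\rangle$ and
\[U=\{|t'-1|<s,\ |x-t'e|<s\},\]
with $s>0$ so small that $\overline U$ meets no other ray of $\spt\nu_\infty$.
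For large $i$, $\spt M$ avoids the lateral boundary of $R_iU\times Z$.
So the slices of $M\llcorner(R_iU\times Z)$ by $t'$ are mutually homologous cycles, and some of them have mass at most $2\Lambda$.
They therefore have a common period vector $p_i\in\mathcal P$.
By \eqref{cousin}, integrating $dt'\wedge\chi_j$ gives
\[2sR_i\,p_i=\sigma(R_iU)\,e .\]
Hence $p_i\to\vartheta(\{e\})\,e$, and this vector belongs to $\mathcal P$.

So $e$ lies in the finite set $E=\{p/|p|:p\in\mathcal P\setminus\{0\}\}$, which does not depend on the sequence $R_i$.
It follows that the distance from $x/|x|$ to $E$ tends to zero as $x\to\infty$ in $\spt\nu$.

\emph{Step 3: each end has bounded width and finite energy.}
Fix $e\in E$. A rotation of $\R^{k+1}$ preserves the form \eqref{fibred}, so we may assume $e=\partial_t$.
By Step~2, for small $\beta>0$ and large $t_0$, the restriction $M_e$ of $M$ to $\{t>t_0,\ |y|<\beta t\}$ has no boundary in $\{t>t_0\}$, and $|y|=o(t)$ on its support.
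Outside a compact set, $M$ is the sum of the $M_e$.

Let $K=\beta(t_0+1)$ and $\lambda>0$, and set $f=\pm x_j-K-\lambda(t-t_0)$ with $j\geq1$.
The set $\{f\geq0\}\cap\spt M_e$ is compact.
Test stationarity with $f_+^2$ times the constant ambient gradient of $f$.
This shows that $\nabla f=0$ almost everywhere on $\{f>0\}$.
So for almost every $s>0$, $M_e\llcorner\{f>s\}$ is a compactly supported cycle calibrated by $\phi_0$.
It vanishes, since $\phi_0$ is exact on $\R^{k+1}\times Z$.
Letting $\lambda\to0$ gives $|x_j|\leq K$ on $\spt M_e$. This proves (i).

Next, the vector field $\zeta(t)^2y$ and the Cauchy--Schwarz inequality give, on $M_e$,
\[\int\zeta^2u^2\,d\mu\leq4kK^2\int(\zeta')^2\,d\mu .\]
Take $\zeta=1$ on $[t_0+2,R]$, supported in $[t_0+1,2R]$, with $|\zeta'|\leq2$ everywhere and $|\zeta'|\leq2/R$ on $[R,2R]$.
By linear growth the right-hand side stays bounded as $R\to\infty$.
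Embed the range of $y$ in a large torus. There $M_e$ has degree zero, and \eqref{mass} bounds its mass on unit slabs.
So Theorem~\ref{ends} applies, and gives (ii) and the rate.
\end{proof}

We turn to neck stretching. Let $F$ be a torus, and let $K_\pm$ be compact manifolds with boundary $Y$. For positive integers $T$, set
\begin{gather*}
X_T=K_-\cup([0,T]\times Y)\cup K_+,\\
X_-=K_-\cup([0,\infty)\times Y),\qquad X_+=((-\infty,0]\times Y)\cup K_+ .
\end{gather*}
Suppose $X_T$ carries a metric and a calibration $(g_T,\phi_T)$ such that:
\begin{itemize}
\item[(N1)] the error on the neck is at most $B(e^{-\delta t}+e^{-\delta(T-t)})$, for fixed $B,\delta>0$;
\item[(N2)] as $T\to\infty$, $(g_T,\phi_T)$ converges uniformly on compact subsets of $X_\pm$ to a metric and a calibration $(g_\pm,\phi_\pm)$.
\end{itemize}
Twisted connected sums~\cite{Kovalev,CHNP} are of this form, with $\phi_0$ as in (A). For (SL), compare~\cite{Talbot}.

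Stretching identifies the groups $H_m(X_T;\Z)$.
Fix a class $\gamma$, and let $\partial\gamma\in H_{m-1}(Y;\Z)$ be its Mayer--Vietoris boundary.
If $\tau\neq0$, assume that $\partial\gamma$ maps to zero in $H_{m-1}(F;\Z)$.
This is no condition in example (SL).
In example (A) it says that $\gamma$ has zero intersection number with the K3 surface.

\begin{theorem}
\label{stretch}
Let $M_T$ be $\phi_T$-currents in the class $\gamma$, for a sequence $T\to\infty$.
After passing to a subsequence, there are integers $0=t_T^0<t_T^1<\dots<t_T^N=T$ whose gaps tend to infinity, and integral cycles $S^1,\dots,S^N$ in $Y$, such that:
\begin{itemize}
\item[(i)] $M_T$, with the neck coordinate shifted by $t_T^l$, converges to a calibrated current $M^l$ whose ends have finite energy. Here $M^0$ lies in $X_-$, $M^N$ lies in $X_+$, and the others lie in $\R\times Y$ and have positive energy;
\item[(ii)] $M^{l-1}$ is asymptotic to $\R\times S^l$ at $+\infty$, and $M^l$ is asymptotic to the same cylinder at $-\infty$, in the sense of Theorem~\ref{ends};
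\item[(iii)] for all large $R$, the slices $S_t(M_T)$ satisfy
\[\limsup_{T\to\infty}\ \operatorname*{ess\,sup}_{t_T^{l-1}+R<t<t_T^l-R}\F\bigl(S_t(M_T)-S^l\bigr)\leq CR^{-1/(m-2)},\]
and the energy of $M_T$ over this interval is at most $CR^{-1/(m-2)}$.
\end{itemize}
\end{theorem}
\begin{proof}
Represent $\gamma$ by $G_-+[0,T]\times\Gamma+G_+$, where $\Gamma$ is a fixed cycle representing $\partial\gamma$, and $G_\pm$ are fixed chains in $K_\pm$.
Put $a=\Gamma(\chi_0)$.
Integrating $\phi_T$ over this representative shows that the $g_T$-mass of $M_T$ is $aT+O(1)$.
The slices of $M_T$ represent $\partial\gamma$, so $M_T$ has degree zero and $a_{M_T}=a$.

Fix $n_0$ so large that the error is at most $1/2$ on $A(n_0,T-n_0)$.
For $n_0\leq n<T-n_0$, let $m_n$ be the $g_T$-mass of $M_T$ in $[n,n+1)\times Y$, let $e_n'$ be its energy there, and let $\rho_n$ be the largest error there.
By (N1), $\sum\rho_n\leq C$. The proof of \eqref{mass} gives
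\[a+e_n'=(1+O(\rho_n))\,m_n ,\]
and in particular $m_n-a\geq-C\rho_n$.
On the other hand, the sum of $\sum(m_n-a)$ and the mass outside these slabs is bounded.
Hence the outside mass and the $m_n$ are bounded, and then $\sum e_n\leq C$, all independently of $T$.

Let $\epsilon_0$ be the constant of Theorem~\ref{neck} for this mass bound.
Only boundedly many $n$ have $e_n>\epsilon_0$.
After passing to a subsequence we can therefore choose the $t_T^l$ so that each such $n$ is within bounded distance of one of them, and so that $n=t_T^l$ has $e_n>\epsilon_0$ for $0<l<N$.
The compactness property in Section~\ref{statement} gives (i).

For a large fixed integer $R_0$, (N1) allows us to apply Theorem~\ref{neck} on $A(t_T^{l-1}+R_0,\,t_T^l-R_0)$.
Hence, for $R>2R_0$, any two slices of $M_T$ in the interval of (iii) are within flat distance $CR^{-1/(m-2)}$ of each other.
The energy bound follows from \eqref{length}, since $u^2\leq\sqrt k\,u$.

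By Theorem~\ref{ends}, and its analogue for $t\to-\infty$, the current $M^{l-1}$ has a limiting cross-section $S^l$ at $+\infty$, and $M^l$ has one, $\widetilde S^l$, at $-\infty$.
The convergence in (i) holds in the local flat topology.
So the flat distance between the slices of the shifted $M_T$ and those of its limit tends to zero in $L^1_{\mathrm{loc}}(dt)$.
Comparing slices near $t_T^{l-1}+R$ gives (iii).
Comparing them near $t_T^l-R$ then gives $\F(S^l-\widetilde S^l)\leq CR^{-1/(m-2)}$ for all large $R$.
Thus $S^l=\widetilde S^l$, which is (ii).
\end{proof}

\begin{remark}
\label{false}
One cannot add to \eqref{fibred} an arbitrary closed $m$-form on $Z$.
Let $f$ be a smooth function on a closed Riemannian surface $(\Sigma,g_\Sigma)$ which has a gradient line $c(t)$ accumulating on a whole circle as $t\to\infty$; see Palis and de Melo~\cite[Section~1.1]{PdM}.
Give $Z=\Sigma\times S^1\times S^1$ the metric $g_\Sigma+(1+|df|^2)\,d\alpha^2+d\beta^2$.
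Then $(dt+df)\wedge d\alpha\wedge d\beta$ is a closed simple form of unit length on $\R\times Z$, and it calibrates $\{(t,c(t))\}\times S^1\times S^1$.
This submanifold has bounded mass on unit slabs, and $\int v^2d\mu$ is a constant multiple of $\int|df(c(t))|^2dt<\infty$.
But its cross-sections do not converge.
\end{remark}

\begin{remark}
Lemma~\ref{action} requires the energy to be the integral of products $d\theta\wedge\eta$ of closed forms.
On a conical neck in $\mathbb C^m$ the place of $d\theta$ is taken by the contact form, which is not closed.
So this paper does not prove uniqueness of tangent cones with singular links.
Nor does it treat associative currents of non-zero degree, and the exponents in \eqref{length} are not claimed to be optimal.
\end{remark}

\end{document}
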